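\documentclass[letterpaper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{prob}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\OP}{\mathrm{OP}}
\newcommand{\odd}{\mathrm{odd}}

\title{A Doyen--Wilson theorem for the directed and undirected Oberwolfach problems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{center}
{\bf Abstract}
\end{center}

We determine, for all sufficiently large $n$, exactly when a solution to the directed Oberwolfach problem on $s$ guests can be extended to a solution on $n$ guests. The tables may have arbitrary lengths of at least three. The extension exists if and only if the number of tables of odd length is at most $n-2s$. We prove that the same condition is necessary and sufficient for the original Oberwolfach problem when $s\equiv n \pmod 2$. For large orders, this extends the Rees--Stinson theorem on subsystems of Kirkman triple systems from triangles to all 2-factors.

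\section{Introduction}

Let $F$ be a 2-regular graph of order $n$, whose cycles we regard as round tables. The Oberwolfach problem $\OP(F)$ asks for a decomposition of $K_n$ into copies of $F$, a 1-factor being removed first if $n$ is even. Its directed version $\OP^*(F)$ asks for a decomposition of the complete symmetric digraph $K_n^*$ into copies of $F$ with all cycles directed. Suppose that $s$ of the guests have already agreed on a complete schedule among themselves, using some of the tables. Can the organizers keep this schedule and build a schedule for all $n$ guests around it? We state this question as Problem~\ref{prob:ext}. Throughout the paper, all cycles have length at least three.

\begin{prob}\label{prob:ext}
Let $F$ be the disjoint union of non-empty 2-regular graphs $F'$ and $F''$. Determine when a solution to $\OP^*(F')$ extends to a solution to $\OP^*(F)$, and when a solution to $\OP(F')$ extends to a solution to $\OP(F)$.
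\end{prob}

Here, one solution \emph{extends} to another if every 2-factor of the first is contained in a 2-factor of the second. In the undirected case, the two orders are taken to have the same parity, and the first 1-factor, if there is one, must be contained in the second.

Much is known about the existence of solutions. The directed problem with tables of equal length was reduced to one family of cases by Burgess and \v{S}ajna \cite{BurSaj}, and Lacaze-Masmonteil \cite{Lac} completed its solution. It has since been solved for two tables \cite{HorLac,KadSaj}, and for even tables when $n\equiv 2\pmod 4$ \cite{BurDanLac}. The undirected problem is settled for $n\leqslant 100$ (see \cite{Mes}). Glock, Joos, Kim, K\"uhn, and Osthus \cite{GJKKO} solved it for all large $n$, and Keevash and Staden \cite{KeeSta} extended this to arbitrary lists of 2-factors in dense quasirandom graphs and oriented graphs.

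Far less is known about Problem~\ref{prob:ext}. Its model is the theorem of Doyen and Wilson \cite{DoyWil} on subsystems of Steiner triple systems, whose resolvable version is as follows.

\begin{theorem}[Rees and Stinson \cite{ReeSti}]\label{thm:RS}
Let $s<n$ and $s\equiv n\equiv 3\pmod 6$. A Kirkman triple system of order $s$ extends to one of order $n$ if and only if $n\geqslant 3s$.
\end{theorem}

Danziger, Mendelsohn, Stevens, and Traetta \cite{DMST} posed the undirected question for general 2-factors under the name \emph{minisymposium problem}. They obtained solutions with cycles as long as possible, with even cycles, and with cycles of equal length. The undirected case $n=2s$ essentially amounts to Piotrowski's theorem on 2-factorizations of $K_{s,s}$ \cite{Pio}. For the directed problem, the closest work is that of Kadri and \v{S}ajna \cite{KadSaj}, who extend a solution by one long cycle or by many cycles of length two. When $s$ is small, extensions can be obtained from general decomposition theorems. In particular, the minimum degree theorem of Kang, Methuku, and Oviedo \cite{KMO} gives undirected extensions for all $F$ when $s\leqslant (1/4-o(1))n$.

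Let $\odd(F)$ denote the number of odd cycles of $F$. Our main result gives the exact answer to Problem~\ref{prob:ext} for all large orders, with no restriction on $s$.

\begin{theorem}\label{thm:main}
There is an integer $n_0$ with the following property. Let $F=F'\cup F''$ be as in Problem~\ref{prob:ext}, where $F$ has order $n\geqslant n_0$ and $F'$ has order $s$.
\begin{enumerate}
\item[(a)] A solution to $\OP^*(F')$ extends to a solution to $\OP^*(F)$ if and only if $n\geqslant 2s+\odd(F)$.
\item[(b)] If $s\equiv n\pmod 2$, then a solution to $\OP(F')$ extends to a solution to $\OP(F)$ if and only if $n\geqslant 2s+\odd(F)$.
\end{enumerate}
\end{theorem}

For triangles, the condition is that of Theorem~\ref{thm:RS}. Since $\odd(F)\leqslant n/3$, the inequality $n\geqslant 3s$ is sufficient for every choice of tables. By ignoring directions, part~(a) also gives extensions for $2K_n$, with no condition on parity.

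In fact, the tables used on the nights of the smaller schedule may be chosen freely and may change from night to night. We prove the two theorems below, in which $\bowtie$ denotes the join.

\begin{theorem}\label{thm:dir}
Let $s$ and $m$ be positive integers with $n=s+m$ sufficiently large. Let $F$ be a directed 2-factor of order $n$, and let $F_1,\ldots,F_{s-1}$ be directed 2-factors of order $m$. Then $\overline{K}_s\bowtie K_m^*$ admits a decomposition into $m$ copies of $F$ and copies of $F_1,\ldots,F_{s-1}$ lying in $K_m^*$ if and only if $n\geqslant 2s+\odd(F)$.
\end{theorem}

\begin{theorem}\label{thm:und}
Let $s$ and $m$ be positive integers with $m$ even and $n=s+m$ sufficiently large, and let $k=\lfloor (s-1)/2\rfloor$. Let $K$ be $K_m$ if $s$ is odd, and $K_m$ minus a 1-factor if $s$ is even. Let $F$ be a 2-factor of order $n$, and let $F_1,\ldots,F_k$ be 2-factors of order $m$. Then $\overline{K}_s\bowtie K$ admits a decomposition into $m/2$ copies of $F$ and copies of $F_1,\ldots,F_k$ lying in $K$ if and only if $n\geqslant 2s+\odd(F)$.
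\end{theorem}

Theorem~\ref{thm:und} solves the minisymposium problem for large orders whenever the factors that avoid the edges of the subsystem are isomorphic. We do not treat non-isomorphic lists of such factors, or directed cycles of length two. The integer $n_0$ is not explicit, and we make no claim about small orders.

The paper is organized as follows. Section 2 contains definitions and the necessary condition. In Sections 3 and 4, we construct the copies of $F$ in the directed and undirected cases, respectively, in such a way that the unused arcs or edges are quasirandom. In Section 5, we decompose what is left and deduce the three theorems.

\section{Preliminaries}

Graphs are simple. Digraphs have no loops or parallel arcs, but may contain pairs of opposite arcs. A \emph{2-factor of order $n$} is a disjoint union of cycles on $n$ vertices in total, and a \emph{directed 2-factor} is obtained from it by directing each cycle. An \emph{$F$-factorization} is a decomposition into spanning copies of $F$. A digraph is \emph{$r$-regular} if all in-degrees and out-degrees equal $r$. Two vertices are \emph{two-way neighbours} if both arcs between them are present. We write $a=b\pm c$ for $|a-b|\leqslant c$.

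\begin{definition}
For a graph $H$, the \emph{join} $\overline{K}_s\bowtie H$ is obtained by adding $s$ pairwise non-adjacent vertices, each adjacent to every vertex of $H$. If $H$ is a digraph, then each new vertex is a two-way neighbour of every vertex of $H$.
\end{definition}

\begin{definition}
For $D\subseteq\ZZ_m\setminus\{0\}$, the \emph{directed circulant} $\vec{X}(m,D)$ has vertex set $\ZZ_m$, and contains the arc $xy$ when its \emph{difference} $y-x$ lies in $D$.
\end{definition}

\begin{definition}
A graph on $N$ vertices is \emph{$(p,\eta,h)$-typical} if every set $X$ of at most $h$ vertices has $(p^{|X|}\pm\eta)N$ common neighbours. A digraph on $N$ vertices is \emph{$(p,\eta,h)$-typical} if, for all disjoint sets $X$ and $Y$ with $|X|+|Y|\leqslant h$, there are $(p^{|X|+|Y|}\pm\eta)N$ vertices that are out-neighbours of every vertex of $X$ and in-neighbours of every vertex of $Y$.
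\end{definition}

Changing at most $\gamma N$ neighbours (or $\gamma N$ in-neighbours and $\gamma N$ out-neighbours) of each vertex increases $\eta$ by at most $h\gamma$. The papers \cite{Kee,KeeSta} use relative errors instead of additive errors. This only affects the constants, as our densities are bounded away from zero.

We use the following consequence of McDiarmid's inequality \cite{McD}, and refer to it as \emph{concentration}. Suppose that a quantity depends on $O(n)$ independent random choices, and that changing one choice changes it by $O(1)$. Then it is within $n^{2/3}$ of its mean with probability $1-\exp(-\Omega(n^{1/3}))$. For large $n$, polynomially many such estimates therefore hold simultaneously with positive probability.

If $F$ has order $n$ and cycle lengths $\ell_1,\ldots,\ell_c$, then its largest independent set has size
\[
\alpha(F)=\sum_{i=1}^c\lfloor \ell_i/2\rfloor=\frac{n-\odd(F)}{2}.
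\]
Thus, the condition in our theorems is equivalent to $s\leqslant\alpha(F)$. Since the vertices of $\overline{K}_s$ are independent in a join, we have the following.

\begin{lemma}\label{lem:nec}
If $\overline{K}_s\bowtie H$ contains a spanning copy of $F$, then $s\leqslant\alpha(F)$.
\end{lemma}

\section{Decomposition of $\overline{K}_s\bowtie\vec{X}(m,E)$}

As in the construction of Kadri and \v{S}ajna \cite{KadSaj}, we rotate one copy of $F$ under a cyclic group that fixes $s$ vertices. We shall choose this copy so that the differences it misses form a nearly random set. To do so, we use the rainbow blow-up lemma.

A bipartite graph with parts $U$ and $V$ is \emph{$(\xi,d)$-super-regular} if each vertex is adjacent to a proportion $d\pm\xi$ of the other part, and the density between $U'\subseteq U$ and $V'\subseteq V$ is $d\pm\xi$ whenever $|U'|\geqslant\xi|U|$ and $|V'|\geqslant\xi|V|$.

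\begin{theorem}[Ehard, Glock, and Joos \cite{EGJ}]\label{thm:EGJ}
For all $d,\gamma\in(0,1]$ and positive integers $\Delta,\Lambda,r$, there is $\xi>0$ such that the following holds for large $N$. Let $P$ and $G$ be $r$-partite graphs with parts $X_i$ and $V_i$, respectively, where $|X_i|=|V_i|=(1\pm\xi)N$. Suppose that $P$ has maximum degree at most $\Delta$, and that $G[V_i,V_j]$ is $(\xi,d)$-super-regular for all $i\neq j$. Let the edges of $G$ be coloured so that each colour $a$ appears at most $\Lambda$ times at each vertex and satisfies
\[
\sum_{i<j}e^a_G(V_i,V_j)\,e_P(X_i,X_j)\leqslant(1-\gamma)dN^2,
\]
where $e_G^a$ counts the edges of colour $a$. Then there is an embedding of $P$ in $G$ that maps each $X_i$ onto $V_i$ and uses no colour twice.
\end{theorem}

The next lemma allows us to apply Theorem~\ref{thm:EGJ} to digraphs.

\begin{lemma}\label{lem:five}
Let $P$ be a disjoint union of directed paths and directed cycles, with $m$ vertices in total. There is a partition $\{X_i: i\in\ZZ_5\}$ of $V(P)$ such that $|X_i|=m/5+O(1)$, and every arc with tail in $X_i$ has its head in $X_{i+1}\cup X_{i+2}$.
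\end{lemma}

\begin{proof}
Map each path to $\ZZ_5$ using steps of size 1. For a cycle of length $\ell\geqslant3$, choose $j\in\{0,\ldots,4\}$ with $\ell+j\equiv0\pmod 5$. Then $j\leqslant\ell$, and we map the cycle using $j$ steps of size 2 and $\ell-j$ steps of size 1.

For each component, the numbers of vertices sent to the five residues form a constant vector minus a non-negative integer vector $v$ of sum at most 4. Group the components according to $v$; the number of groups is bounded. In each group, translate the image of the $i$th component by $i$. Any five consecutive components of a group then contribute equally to all residues, and the result follows.
\end{proof}

\begin{prop}\label{prop:dir}
Let $\varepsilon,\eta>0$, let $h$ be a positive integer, and let $n$ be sufficiently large. Let $F$ be a directed 2-factor of order $n$, let $\varepsilon n\leqslant s\leqslant\alpha(F)$, and let $m=n-s$. Then $\ZZ_m\setminus\{0\}$ is the disjoint union of sets $E$ and $D$, with $|D|=s-1$, such that
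\begin{enumerate}
\item[(i)] $\overline{K}_s\bowtie\vec{X}(m,E)$ admits an $F$-factorization;
\item[(ii)] $\vec{X}(m,D)$ is $(p,\eta,h)$-typical for some $p\geqslant\varepsilon/2$;
\item[(iii)] any two vertices of $\vec{X}(m,D)$ have at least $(\varepsilon/3)^4m$ common two-way neighbours.
\end{enumerate}
\end{prop}

\begin{proof}
Let $S$ be an independent set of size $s$ in $F$, and let $P=F-S$. Then $P$ has $m\geqslant n/2$ vertices and $b=m-s$ arcs. Take the partition $\{X_i\}$ from Lemma~\ref{lem:five}. Let $\gamma=\min\{\varepsilon/4,\eta/(4h)\}$, and let $d$ be an integer multiple of $\gamma$ with
\[
b/m+\gamma\leqslant d\leqslant b/m+2\gamma.
\]
Then $p=1-d$ is at least $\varepsilon/2$, and $d$ belongs to a finite set that does not depend on $n$.

Put each non-zero element of $\ZZ_m$ in a set $E_0$ with probability $d$, and in $D_0$ otherwise. Also put each element of $\ZZ_m$ in one of five sets $V_i$, $i\in\ZZ_5$, uniformly at random. All choices are independent. For a bounded set $X\subseteq\ZZ_m$, the elements $\pm(v-x)$ with $x\in X$ are distinct and non-zero for all but $O(1)$ values of $v$. By concentration, we may thus assume the following.
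\begin{itemize}
\item We have $|E_0|=dm+o(m)$ and $|V_i|=m/5+o(m)$.
\item The digraph $\vec{X}(m,D_0)$ is $(p,o(1),h)$-typical, and any two of its vertices have $p^4m+o(m)$ common two-way neighbours.
\item In $\vec{X}(m,E_0)$, each vertex has $dm/5+o(m)$ out-neighbours in each $V_i$, and any two vertices have $d^2m/5+o(m)$ common out-neighbours in each $V_i$. The same holds for in-neighbours.
\item For all $a\neq0$ and all $i,j$, there are $m/25+o(m)$ elements $x\in V_i$ with $x+a\in V_j$.
\end{itemize}
These estimates remain true after we move $o(m)$ vertices to make $|V_i|=|X_i|$ for all $i$.

Define a 5-partite graph $G$ as follows. For $j\in\{i+1,i+2\}$, join $x\in V_i$ to $y\in V_j$ if $y-x\in E_0$, and give this edge the colour $y-x$. Each pair of parts is considered exactly once, and each colour appears at most twice at a vertex. By the standard degree and codegree criterion for regularity (see \cite{DLR}), every pair of parts is $(o(1),d)$-super-regular. Since $b\leqslant(1-\gamma)dm$, each colour $a$ satisfies
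\[
\sum_{i<j}e^a_G(V_i,V_j)\,e_P(X_i,X_j)\leqslant(1+o(1))\frac{bm}{25}\leqslant\Bigl(1-\frac{\gamma}{2}\Bigr)d\Bigl(\frac m5\Bigr)^2.
\]
Apply Theorem~\ref{thm:EGJ} to the underlying graph of $P$. We obtain an identification of $V(P)$ with $\ZZ_m$ under which the arcs of $P$ have distinct differences, all in $E_0$. Let $E$ be the set of these differences, and let $D$ consist of the other $m-1-b=s-1$ non-zero elements.

Now translate $F$ by every element of $\ZZ_m$, keeping $S$ fixed pointwise. The translates of $P$ decompose $\vec{X}(m,E)$. Each vertex of $S$ has one in-neighbour and one out-neighbour in $F$, both in $\ZZ_m$, so each arc between $S$ and $\ZZ_m$ is also used exactly once. This proves (i). Finally, $D_0\subseteq D$ and $|D\setminus D_0|=|E_0|-b\leqslant3\gamma m$. Hence (ii) and (iii) follow from the estimates for $D_0$.
\end{proof}

\section{Decomposition of $\overline{K}_s\bowtie H$}

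The undirected case needs a different construction. There are only $m/2$ copies of $F$, so a cyclic group permuting them regularly has at least two orbits on $V(H)$. A fixed vertex then needs its two neighbours in different orbits, which is impossible, for example, in a 6-cycle through three fixed vertices. We therefore use rotation only for a small part of $F$. We cut the long cycles into short ones, obtain most of the short cycles from a theorem of Keevash, and then restore the long cycles.

Let $Q$ and $G$ be graphs with vertex partitions $\{Q_1,\ldots,Q_r\}$ and $\{V_1,\ldots,V_r\}$, respectively. Indices $i$ and $j$, possibly equal, are \emph{linked} if $Q$ has an edge with one end in $Q_i$ and the other in $Q_j$. The \emph{edge vector} of either graph lists its numbers of edges between, and within, the parts. The \emph{degree vector} of a vertex lists its numbers of neighbours in the parts. The following is the graph case of \cite[Theorem 7.8]{Kee}.

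\begin{theorem}[Keevash \cite{Kee}]\label{thm:Kee}
For every partitioned graph $Q$ and every $d>0$, there are $\eta>0$ and $h$ such that the following holds for large $n$. Suppose that $dn\leqslant|V_i|\leqslant n$ for all $i$, and that
\begin{enumerate}
\item[{\bf K1.}] the edge vector of $G$ is an integer multiple of that of $Q$;
\item[{\bf K2.}] the degree vector of each vertex of $V_i$ is an integer combination of degree vectors of vertices of $Q_i$;
\item[{\bf K3.}] there are numbers $p_{ij}=p_{ji}\geqslant d$, for linked $i$ and $j$, such that for each $j$, every set $X$ of at most $h$ vertices from parts linked to $j$ has $\bigl(\prod_i p_{ij}^{|X\cap V_i|}\pm\eta\bigr)|V_j|$ common neighbours in $V_j$.
\end{enumerate}
Then $G$ admits a decomposition into copies of $Q$, each with $Q_i$ mapped into $V_i$ for all $i$.
\end{theorem}

We shall take $Q$ to be a wheel whose hub records the factor to which its rim belongs. This encoding is used in \cite{GJKKO,KeeSta}. Long cycles are restored by Lemma~\ref{lem:merge}, which is a two-vertex instance of the detachment method of Hilton \cite{Hil}.

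\begin{lemma}\label{lem:merge}
Suppose that a graph $G$ is decomposed into spanning 2-factors. Let $u$ and $v$ be vertices that have the same neighbourhood in $G$ and lie on different cycles of every factor. Then $G$ admits another such decomposition, obtained by replacing these two cycles in every factor with a single cycle on the union of their vertex sets.
\end{lemma}

\begin{proof}
Define two perfect matchings on the set of edges incident with $u$ or $v$. The first pairs $ua$ with $va$ for each neighbour $a$. The second pairs the two edges at $u$ in each factor, and likewise the two edges at $v$. A union of two perfect matchings is bipartite, so we can colour these edges red and blue with paired edges receiving different colours. Detach the edges from $u$ and $v$, and reattach the red edges to $u$ and the blue edges to $v$, each edge staying in its factor.

By the first matching, the resulting graph is again $G$. In each factor, deleting $u$ and $v$ from their original cycles leaves two paths. By the second matching, each path now has one end joined to $u$ and the other to $v$. Hence they form a single cycle.
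\end{proof}

Next, we specify which positions in $F$ will be occupied by the vertices of $\overline{K}_s$.

\begin{definition}
A \emph{marked cycle} with parameters $(\ell,k)$, where $0\leqslant 2k\leqslant\ell$, is a cycle $x_0x_1\ldots x_{\ell-1}x_0$ in which the $k$ vertices $x_0,x_2,\ldots,x_{2k-2}$ are \emph{marked} and the others are \emph{plain}. If $k\geqslant3$, then $x_2$ may be designated as an \emph{anchor}. Marked vertices that are not anchors are \emph{free}. The \emph{type} of the cycle records $\ell$, $k$, and whether there is an anchor. The cycle is \emph{mixed} if $0<2k<\ell$. A disjoint union of marked cycles is \emph{admissible} unless it has a cycle with $k=0$, a cycle with $2k=\ell$, and no mixed cycle.
\end{definition}

\begin{lemma}\label{lem:mark}
Let $L\geqslant8$ be even, let $F$ be a 2-factor of order $n$, and let $3n/L\leqslant s\leqslant\alpha(F)$. Obtain $\widetilde F$ by replacing each cycle of length at least $2L$ with \emph{pieces}, namely cycles of lengths $L,\ldots,L,\ell'$ having the same total length, where $L\leqslant\ell'<2L$. Then $\widetilde F$ has an admissible marking with exactly $s$ marked vertices in which the cycles with an anchor are precisely the pieces.
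\end{lemma}

\begin{proof}
As $L$ is even, $\alpha(\widetilde F)=\alpha(F)$. We may choose $k$ anywhere between 3 and $\lfloor\ell/2\rfloor$ for a piece, and between 0 and $\lfloor\ell/2\rfloor$ for any other cycle. There are at most $n/L$ pieces, so we can make the total equal to $s$. If the result is not admissible, decrease $k$ by one on a cycle with $2k=\ell$, and increase it by one on a cycle with $k=0$. This creates a mixed cycle, and every piece still has $k\geqslant3$ because $L\geqslant8$.
\end{proof}

\begin{lemma}\label{lem:halve}
Let $R$ be an admissible union of marked cycles with an even number of plain vertices and with $b$ free vertices. The plain vertices can be split into two sets of equal size so that each anchor has one neighbour in each set, and each set is joined to the free vertices by exactly $b$ edges.
\end{lemma}

\begin{proof}
For $i\in\{0,1,2\}$, let $U_i$ be the set of plain vertices with exactly $i$ marked neighbours. Then $|U_1|$ is twice the number of mixed cycles, so $|U_0|\equiv|U_2|\pmod2$. The neighbours of the anchors form disjoint pairs in $U_2$, and we separate each of these pairs.

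If $|U_2|$ is even, split each $U_i$ equally. If $|U_2|$ is odd, then $U_0$ and $U_2$ are non-empty, and admissibility implies that $|U_1|\geqslant2$. In this case, give the first set $(|U_0|+1)/2$ vertices of $U_0$, $|U_1|/2-1$ vertices of $U_1$, and $(|U_2|+1)/2$ vertices of $U_2$. In both cases, the two sets have the same size and send equally many edges to marked vertices. They also send equally many edges to anchors, so they share the $2b$ edges at free vertices equally.
\end{proof}

\begin{prop}\label{prop:und}
Let $\varepsilon,\eta>0$, let $h$ be a positive integer, and let $n$ be sufficiently large. Let $F$ be a 2-factor of order $n$, let $\varepsilon n\leqslant s\leqslant\alpha(F)$, and suppose that $m=n-s$ is even. Then there is a graph $H$ on $m$ vertices such that
\begin{enumerate}
\item[(i)] $\overline{K}_s\bowtie H$ admits an $F$-factorization;
\item[(ii)] the complement of $H$ contains a 1-factor and is $(p,\eta,h)$-typical for some $p\geqslant\varepsilon$.
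\end{enumerate}
\end{prop}

\begin{proof}
Fix an even integer $L\geqslant\max\{8,3/\varepsilon\}$, and take the marked graph $\widetilde F$ of Lemma~\ref{lem:mark}. Let $t=m/2$. The vertex set of $\overline{K}_s$ will be the set $S$ of marked vertices of $\widetilde F$. The vertex set of $H$ will be $A=\ZZ_t\times\{0,1\}$, and we call $\ZZ_t\times\{0\}$ and $\ZZ_t\times\{1\}$ its \emph{layers}. The factors will be indexed by a further copy $W$ of $\ZZ_t$. For $c=(x,i)\in A$ and $w\in W$, write $c+w=(x+w,i)$.

Partition the edges of the complete graph on $A$ into the \emph{classes}
\begin{align*}
M_d&=\{\{(x,0),(x+d,1)\}: x\in\ZZ_t\} &&(d\in\ZZ_t),\\
P_d&=\{\{(x,i),(x+d,i)\}: x\in\ZZ_t,\ i\in\{0,1\}\} &&(1\leqslant d\leqslant t/2).
\end{align*}
Each $M_d$ is a 1-factor, and each $P_d$ with $d<t/2$ is 2-regular.

\medskip
\noindent{\bf Step 1: Common types and the remainder.}
Let $N$ be the number of types of length less than $2L$. Choose constants $\delta_0>\delta_1>\cdots>\delta_{N+1}>0$, each sufficiently small in terms of $\varepsilon,\eta,h,L$, and its predecessors. For some $i\leqslant N$, no type occurs in $\widetilde F$ a number of times lying in $(\delta_{i+1}n,\delta_in]$. Put $\delta=\delta_i$ and $\rho=4LN\delta_{i+1}$. Thus, $\rho$ is as small as we wish in terms of $\delta$. Constants implied by $O(\cdot)$ below may depend on $\varepsilon,\eta,h,L,\delta$, but not on $\rho$ or $n$.

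Call a type \emph{common} if it occurs more than $\delta n$ times. For each common type $T$, set aside one or two of its cycles, so that the number $n_T$ of remaining cycles is even. The \emph{remainder} $R$ consists of the cycles set aside and all cycles whose type is not common. It has at most $\rho n$ vertices. It contains every type that occurs in $\widetilde F$, so it is admissible.

From now on, $T$ always denotes a common type. Let a cycle of type $T$ have $a_T$ plain vertices, $b_T$ free vertices, $j_T\in\{0,1\}$ anchors, and $e_T$ edges with both ends plain. Let $B_T$ and $J_T$ be the sets of free vertices and of anchors on the $n_T$ cycles of type $T$ outside $R$. Let $B_0$ and $J_0$ be the corresponding sets for $R$. These sets partition $S$. The number of plain vertices of $R$ is
\[
a_0=m-\sum_Tn_Ta_T,
\]
which is even. Every cycle with a marked vertex has a free vertex, and $s>\rho n$. Hence some common type $T^*$ has $b_{T^*}>0$. Put $B'_{T^*}=B_{T^*}\cup B_0$, and put $B'_T=B_T$ for $T\neq T^*$.

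\medskip
\noindent{\bf Step 2: Placing the remainder.}
Split the plain vertices of $R$ as in Lemma~\ref{lem:halve}. Choose an injection $\varphi$ that sends the two sets into the two layers of $A$, in such a way that the edges of $R$ with both ends plain go to distinct classes, none of which is $P_{t/2}$. This can be done one vertex at a time, since $t\geqslant n/4$ and only $O(\rho n)$ images are forbidden at each step.

For each $w\in W$, we construct a copy $R_w$ of $R$. A plain vertex $x$ is placed at $\varphi(x)+w$, and each anchor is placed at itself. The edges so obtained within $A$ are all distinct. Each anchor has a neighbour in each layer, so every edge between $J_0$ and $A$ is used exactly once.

The free vertices of the copies $R_w$ are placed in $B'_{T^*}$, one at a time. By Lemma~\ref{lem:halve}, each vertex of $A$ is to receive exactly $|B_0|$ edges in this process. When placing a free vertex of $R_w$ whose neighbours are $a,a'\in A$, we avoid the vertices already in $R_w$, those already joined to $a$ or $a'$, and those already used at least $\sqrt\rho\,n$ times. This excludes at most $3\rho n+\sqrt\rho\,n$ vertices, whereas $|B'_{T^*}|\geqslant\delta n/2$. We thus obtain edge-disjoint copies $R_w$, and each vertex of $B'_{T^*}$ lies in $O(\sqrt\rho\,n)$ of them.

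\medskip
\noindent{\bf Step 3: Sharing out vertices and edges.}
Let $h'\geqslant h$ be large enough for Theorem~\ref{thm:Kee} to apply, with $d=\delta/2$, to every partitioned wheel on at most $2L$ vertices. Put
\[
q_T=\frac{n_Ta_T}{m-a_0},\qquad p_T=\frac{n_Te_T}{m},\qquad p=1-\sum_Tp_T.
\]
We have $\sum_Tq_T=1$ and $q_T\geqslant\delta/2$, and either $e_T=0$ or $p_T\geqslant\delta/2$. Exactly $m-s$ edges of $\widetilde F$ have both ends plain, so $p\geqslant s/m\geqslant\varepsilon$.

Put each vertex of $A$ outside the image of $\varphi$ into one of the sets $C_T$, choosing $T$ with probability $q_T$. Reserve the classes used in Step 2, the class $P_{t/2}$ if it exists, and one further class $I$ of the form $M_d$. Put each unreserved class into the graph $H_T$ with probability $p_T$, and leave it unused with probability $p$. All choices are independent.

By concentration, $C_T$ has $n_Ta_T/2+o(n)$ vertices in each layer, and the regular graph $H_T$ has degree $n_Te_T+O(\rho n)$. Moreover, at least $\varepsilon m/4$ classes $M_d$ are unused, and at least $\delta m/8$ lie in each $H_T$ with $e_T>0$. We can therefore move $o(n)$ vertices between the sets $C_T$, and reassign $O(\rho n)$ classes $M_d$, so that
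\begin{equation}\label{eq:exact}
\text{$C_T$ has $n_Ta_T/2$ vertices in each layer, and $H_T$ is $n_Te_T$-regular.}
\end{equation}

Let $X\subseteq A$ and $Y\subseteq W$ have size at most $h'$. For all but $O(\rho n)$ vertices $v\in A$, the edges $vx$ with $x\in X$ lie in distinct unreserved classes, and the vertices $v-w$ with $w\in Y$ are distinct and outside the image of $\varphi$. Similarly, for all but $O(\rho n)$ elements $w\in W$, the vertices $x-w$ with $x\in X$ are distinct and outside this image. Each random choice, and each adjustment, affects only $O(1)$ elements in the counts below. By concentration, we may assume that, for all such $X$ and $Y$,
\begin{align}
|\{v\in A: X\subseteq N_{H_T}(v),\ v-Y\subseteq C_T\}|&=p_T^{|X|}q_T^{|Y|}m+O(\rho n),\label{eq:A}\\
|\{w\in W: X\subseteq C_T+w\}|&=q_T^{|X|}t+O(\rho n).\label{eq:W}
\end{align}
For the same reason, we may assume that the unused classes form a $(p,O(\rho),h)$-typical graph.

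Let $H$ consist of the graphs $H_T$ and the edges of the copies $R_w$ within $A$. Its complement contains $I$, and differs from the union of the unused classes by $O(\rho n)$ edges at each vertex. This proves (ii).

\medskip
\noindent{\bf Step 4: Placing the common cycles.}
Fix $T$, and let $Q_T$ be the wheel obtained by joining a hub to all vertices of a cycle of type $T$. Its parts are the hub, the plain vertices, the free vertices, and the anchor. Define a graph $G_T$ with corresponding parts $W,A,B'_T,J_T$, where empty parts are omitted from both graphs. Its edges are
\begin{itemize}
\item the edges of $H_T$;
\item the edges between $A$ and $B'_T\cup J_T$ that lie in no $R_w$;
\item for each $w\in W$, the edges from $w$ to $C_T+w$, to $J_T$, and to $B'_T\setminus V(R_w)$.
\end{itemize}
All parts have size between $\delta n/2$ and $n$. We list degree vectors in the order $W,A,B'_T,J_T$, and compute them from Step 2 and (\ref{eq:exact}).

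A vertex of $W$ has degree vector $n_T(0,a_T,b_T,j_T)$, which is $n_T$ times that of the hub. A vertex of $A$ has degree vector
\[
\frac{n_T}{2}\,(a_T,\,2e_T,\,2b_T,\,2j_T),
\]
which is the integer $n_T/2$ times the sum of the degree vectors of the plain vertices of $Q_T$. For $T=T^*$, note that each vertex of $W\cup A$ has lost exactly $|B_0|$ neighbours in $B'_T$. A vertex of $B'_T\cup J_T$ that lies in $x$ of the copies $R_w$ has degree vector $(t-x)(1,2,0,0)$, a multiple of that of a marked vertex. Hence K2 holds. Summing over $W$ and over $A$ shows that the edge vector of $G_T$ is $tn_T$ times that of $Q_T$, which gives K1.

For K3, take density $q_T$ between $W$ and $A$, density $p_T$ within $A$ if $e_T>0$, and density 1 between $W\cup A$ and $B'_T\cup J_T$. In the last of these bipartite graphs, each vertex misses only $O(\sqrt\rho\,n)$ edges. Together with (\ref{eq:A}) and (\ref{eq:W}), this gives K3 with error $O(\sqrt\rho)$, which is small enough by the choice of $\rho$.

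By Theorem~\ref{thm:Kee}, the graph $G_T$ decomposes into copies of $Q_T$. For $w\in W$, the $n_T$ wheels with hub $w$ use each edge at $w$ once. Their rims are therefore disjoint cycles of type $T$ that cover the neighbourhood of $w$ in $G_T$.

Let $\widetilde F_w$ be the union of $R_w$ and these rims, over all $T$. The sets $C_T+w$ partition $A\setminus V(R_w)$, and the sets $J_T$ and $B'_T\setminus V(R_w)$ partition $S\setminus V(R_w)$. Thus, $\widetilde F_w$ is a spanning copy of $\widetilde F$. Every edge of $\overline{K}_s\bowtie H$ lies in exactly one of the graphs $R_w$ and $G_T$, so the graphs $\widetilde F_w$ form an $\widetilde F$-factorization.

\medskip
\noindent{\bf Step 5: Restoring the long cycles.}
In every $\widetilde F_w$, an anchor $u\in S$ lies on a cycle that contains no other anchor and has the same length as the cycle through $u$ in $\widetilde F$. Consider a cycle of $F$ of length $\ell\geqslant2L$, and let $u_1,\ldots,u_q$ be the anchors of its pieces. All of them have neighbourhood $A$. Apply Lemma~\ref{lem:merge} to the pairs $(u_1,u_2),(u_2,u_3),\ldots,(u_{q-1},u_q)$ in turn. In every factor, this joins the $q$ cycles through these anchors into one cycle of length $\ell$, and changes no other cycle. Doing so for each long cycle of $F$ proves (i).
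\end{proof}

\section{Proof of the main result}

It remains to decompose the arcs and edges left over by Propositions~\ref{prop:dir} and~\ref{prop:und}, and to treat small values of $s$. Both tasks rely on the following theorem.

\begin{theorem}[Keevash and Staden \cite{KeeSta}]\label{thm:KS}
For every $\beta>0$, there are $\eta>0$ and $h$ such that the following hold for all $p\geqslant\beta$ and all large $N$.
\begin{enumerate}
\item[(a)] A $2r$-regular $(p,\eta,h)$-typical graph on $N$ vertices admits a decomposition into any $r$ given 2-factors of order $N$.
\item[(b)] An $r$-regular $(p,\eta,h)$-typical digraph on $N$ vertices with no pair of opposite arcs admits a decomposition into any $r$ given directed 2-factors of order $N$.
\end{enumerate}
\end{theorem}

We need a form of part (b) that allows opposite arcs.

\begin{lemma}\label{lem:split}
For every $\beta>0$, there are $\eta>0$ and $h$ such that the following holds for all $p\geqslant\beta$ and all large $N$. Let $G$ be an $r$-regular $(p,\eta,h)$-typical digraph on $N$ vertices in which any two vertices have at least $\beta N$ common two-way neighbours. Then $G$ admits a decomposition into any $r$ given directed 2-factors of order $N$.
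\end{lemma}

\begin{proof}
Take $\eta$ and $h$ from Theorem~\ref{thm:KS} with $\beta/3$ in place of $\beta$. Write $r=r_1+r_2+r_3$ with $|r_i-r/3|<1$. It suffices to colour the arcs with $1,2,3$ so that opposite arcs have different colours, and colour $i$ forms an $r_i$-regular $(p/3,\eta,h)$-typical digraph.

Independently for each pair of vertices, colour the arcs between them uniformly at random, subject to opposite arcs having different colours. By concentration, we may assume that each colour is $(p/3,\eta/2,h)$-typical, and that all in-degrees and out-degrees in colour $i$ are $r_i+O(N^{2/3})$. We may also assume that, for all distinct $u$ and $v$, each of the 36 permitted colourings of $(uw,wu,vw,wv)$ occurs for at least $\beta N/40$ common two-way neighbours $w$.

We first correct the out-degrees. Suppose that $u$ has too many out-arcs of colour $i$ and too few of colour $j$. Choose $w$ such that $uw$ has colour $i$ and $wu$ has the third colour, and recolour $uw$ with $j$. There are $O(N^{5/3})$ such moves, and we never choose a vertex $w$ that has already been chosen $N^{3/4}$ times. Afterwards, colour $i$ has exactly $r_iN$ arcs, and its in-degrees are $r_i+O(N^{3/4})$.

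We then correct the in-degrees in colour $i$, first for $i=1$ and then for $i=2$. Let $u$ have too many in-arcs of colour $i$, and let $v$ have too few. Choose $w$ such that $wu$ has colour $i$, $wv$ has colour 3, and both $uw$ and $vw$ have the remaining colour. Exchange the colours of $wu$ and $wv$; this changes no out-degree. There are $O(N^{7/4})$ such moves, and we never choose a vertex $w$ that has already been chosen $N^{5/6}$ times. Once colours 1 and 2 are regular, so is colour 3.

In each stage, the limit on repeated choices excludes $O(N^{11/12})$ vertices. Also, every vertex is incident with only $O(N^{5/6})$ recoloured arcs. Hence a suitable $w$ always exists, and the final colour classes are $(p/3,\eta,h)$-typical.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dir}]
Necessity follows from Lemma~\ref{lem:nec}. Assume that $s\leqslant\alpha(F)$, so that $m\geqslant s$. Take $\eta_1$ and $h_1$ from Lemma~\ref{lem:split} with $\beta=1/2$, and let $\varepsilon=\min\{\eta_1/h_1,1/8\}$.

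\noindent{\bf Case 1:} $s<\varepsilon n$. By Lemma~\ref{lem:split}, the digraph $K_m^*$ decomposes into $F_1,\ldots,F_{s-1}$ and $m-s$ directed Hamiltonian cycles. Delete these copies of $F_1,\ldots,F_{s-1}$ from $\overline{K}_s\bowtie K_m^*$. The remaining digraph has order $n$ and is $(n-s)$-regular. It is therefore $(1,\eta_1,h_1)$-typical, and any two vertices have at least $n-4s\geqslant n/2$ common two-way neighbours. By Lemma~\ref{lem:split}, it decomposes into $m$ copies of $F$.

\noindent{\bf Case 2:} $s\geqslant\varepsilon n$. Take $\eta$ and $h$ from Lemma~\ref{lem:split} with $\beta=(\varepsilon/3)^4$, and apply Proposition~\ref{prop:dir}. The digraph $\overline{K}_s\bowtie\vec{X}(m,E)$ decomposes into $m$ copies of $F$. The remaining arcs form the $(s-1)$-regular digraph $\vec{X}(m,D)$, which decomposes into $F_1,\ldots,F_{s-1}$ by Lemma~\ref{lem:split}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:und}]
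Necessity again follows from Lemma~\ref{lem:nec}. Assume that $s\leqslant\alpha(F)$. Take $\eta_1$ and $h_1$ from Theorem~\ref{thm:KS} with $\beta=1/2$, and let $\varepsilon=\min\{\eta_1/h_1,1/8\}$.

\noindent{\bf Case 1:} $s<\varepsilon n$. By Theorem~\ref{thm:KS}(a), the graph $K$ decomposes into $F_1,\ldots,F_k$ and Hamiltonian cycles. Deleting these copies of $F_1,\ldots,F_k$ from $\overline{K}_s\bowtie K$ leaves a regular graph of even degree $n-s$. This graph is $(1,\eta_1,h_1)$-typical, so it decomposes into $m/2$ copies of $F$.

\noindent{\bf Case 2:} $s\geqslant\varepsilon n$. Take $\eta$ and $h$ from Theorem~\ref{thm:KS} with $\beta=\varepsilon$, and apply Proposition~\ref{prop:und} with $\eta/2$ in place of $\eta$. The vertices of $\overline{K}_s$ have degree $m$ in $\overline{K}_s\bowtie H$. Hence its $F$-factorization has $m/2$ factors, the graph $H$ is $(m-s)$-regular, and the complement of $H$ is $(s-1)$-regular. If $s$ is even, delete a 1-factor from this complement. In either case, we obtain a $2k$-regular $(p,\eta,h)$-typical graph whose union with $H$ is a copy of $K$. By Theorem~\ref{thm:KS}(a), it decomposes into $F_1,\ldots,F_k$.
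\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $S$ be the vertex set of the given solution, and let $m=n-s$. In an extension, every arc or edge within $S$ is accounted for by the given solution, including its 1-factor if it has one. The extension has $m$ further factors in case (a), and $m/2$ in case (b). The set $S$ is independent in each of them. Hence $s\leqslant\alpha(F)$, that is, $n\geqslant2s+\odd(F)$.

Conversely, suppose that this inequality holds. Apply Theorem~\ref{thm:dir} in case (a), and Theorem~\ref{thm:und} in case (b), with $V(\overline{K}_s)=S$ and with every $F_i$ equal to $F''$. The number of graphs $F_i$ equals the number of factors in the given solution. Pair them off and take unions; each union is a spanning copy of $F'\cup F''=F$. In case (b) with $n$ even, also take the union of the two omitted 1-factors. Together with the other copies of $F$, this gives the required extension.
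\end{proof}

\end{document}
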